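\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cond}{\mathsf{g}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Universality for products of random matrices]{Universality for products of random matrices: symplectic and pseudo-unitary cases}
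\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Products of independent isotropic matrices in $Sp(2N,\R)$ or $U(N,N)$ model the transfer matrices of disordered wires. We write their joint eigenvalue distribution, for arbitrary singular values, as an average of Pfaffians over Iwasawa coordinates. From this we deduce that for $o(N)$ factors the correlation functions near the unit circle have one explicit Pfaffian limit, common to both groups. The only hypothesis is that the mean transmission of each factor stays away from $0$ and $1$. For bounded factors we also obtain the Ginibre limits in the bulk and at both edges. The mean number of eigenvalues on the circle is asymptotic to $2\sqrt{\cond/\pi}$, where $\cond$ is the Landauer conductance. With order $N$ factors, the limiting correlation functions for each group depend on $\cond$ alone.
\end{abstract}
\maketitle

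\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Since the work of Akemann and Burda \cite{AB}, the eigenvalues of several products of complex random matrices have been known to form determinantal point processes; see also \cite{ARRS,ABKN}. For Ginibre and truncated unitary factors, Liu and Wang \cite{LW} analysed the kernels and found the scaling limits of a single Ginibre matrix in the bulk and at the edges. That analysis depends on the special laws of the factors. Moreover, the products that arise in wave propagation and Hamiltonian dynamics are of another kind, because their factors preserve a symplectic or an indefinite Hermitian form. The spectrum is then symmetric under $z\mapsto 1/\bar z$, and some eigenvalues lie exactly on the unit circle. These correspond to the waves that propagate when the sample is repeated periodically. In this paper we find the joint eigenvalue distribution of such products, and prove that their local statistics do not depend on the singular values of the factors.

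Let $J=\left(\begin{smallmatrix}0&I_N\\-I_N&0\end{smallmatrix}\right)$, $G_N=\{X\in GL_{2N}(\F):X^*JX=J\}$ and $K_N=G_N\cap U(2N)$. We consider
\begin{equation}\label{model}
X^{(m)}=X_m\cdots X_1,\qquad X_k=U_k\Sigma_kV_k,\qquad \Sigma_k=\diag(e^{t_k},e^{-t_k}).
\end{equation}
Here $U_k,V_k$ are independent Haar elements of $K_N$, and $t_k=\diag(t_{k,1},\dots,t_{k,N})\ge0$ is deterministic. Both $m$ and the $t_k$ may depend on $N$. There are two cases.

\textbf{(i) Products of pseudo-unitary matrices} ($\F=\CC$, $\beta=2$). Here $G_N\cong U(N,N)$ and $K_N\cong U(N)\times U(N)$. The $X_k$ are transfer matrices of isotropic scatterers with $N$ channels \cite{Bee}.

\textbf{(ii) Products of symplectic matrices} ($\F=\R$, $\beta=1$). Here $G_N=Sp(2N,\R)$ and $K_N\cong U(N)$. This is the same model with time reversal symmetry.

The singular values of these products have been studied extensively; see \cite{Bee} and, for recent work, Wang and Wolfs \cite{WW}. Much less is known about the eigenvalues.

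The first question is where the eigenvalues lie. For bi-invariant matrices in the general linear group the answer is the \textit{single ring theorem} of Guionnet, Krishnapur and Zeitouni \cite{GKZ}, with the limit law of Haagerup and Larsen \cite{HL}. For transfer matrices one also wants the number of eigenvalues on the unit circle. Faure \cite{Fau}, and then Barra, Maurel, Pagneux and Z\'u\~niga \cite{BMPZ,BPZ}, argued on physical and numerical grounds that for a chaotic cell it grows like the square root of the number of channels; see also \cite{HP}.

The second question is the universality of local statistics. For one matrix with independent entries see \cite{CES,MO}, and for products under moment matching see \cite{KOV}. Products of a growing number of Ginibre matrices are treated in \cite{LW2}. Kieburg and K\"osters \cite{KK} expressed the eigenvalue density of a bi-invariant matrix in $GL_N(\CC)$ through its singular values. In the presence of an indefinite form, Kieburg \cite{Kie} found Pfaffian correlation functions for the Gaussian model of the Wilson--Dirac operator. Xiao, Kawabata, Luo, Ohtsuki and Shindou \cite{XKLOS} gave numerical evidence that the statistics of pseudo-Hermitian matrices near the symmetry line are universal. Theorem \ref{thmcircle} establishes universality of this kind for the products \eqref{model}.

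\subsection{Main results}

The mean transmission of the $k$-th factor, and the Landauer conductance of the factors in series, are
\begin{equation}
T_k=\frac1N\sum_{j=1}^N\frac1{\cosh^2t_{k,j}},\qquad \cond=\frac{N}{\sum_{k=1}^m(T_k^{-1}-1)}.
\end{equation}
We always assume that, for a constant $c_0>0$,
\begin{equation}\label{hypA}
c_0\le T_k\le1-c_0\qquad\text{for all }k.
\end{equation}
Thus $\cond$ is of order $N/m$. Condition \eqref{hypA} puts no bound on the norms of the factors.

Near the unit circle we use a local coordinate $v$ in which the circle is the line $\Re v=0$. By symmetry it is enough to record the points with $\Re v\ge0$. On this set $dv$ denotes length on the line plus area on the open half-plane. A test function is a real function whose restrictions to these two parts extend to two, possibly different, elements of $C_c^\infty(\CC)$. Away from the circle, $dv$ is area and test functions lie in $C_c^\infty(\CC)$. We say that the correlation functions \textit{converge weakly} to $R_n$ if, for all $n$ and all test functions,
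\[
\E\sum_{j_1,\dots,j_n\text{ distinct}}H_1(v_{j_1})\cdots H_n(v_{j_n})\longrightarrow\int R_n(v_1,\dots,v_n)\prod_{j=1}^nH_j(v_j)\,dv_j .
\]

To describe the limit, let $\psi(t)=\sgn(t)e^{t^2/2}\erfc(|t|/\sqrt2)$, and for real $\kappa$ put
\begin{equation}
a_\kappa(v)=e^{\kappa v},\qquad
b_\kappa(v)=\begin{cases}(2\pi^3)^{-1/2}e^{-2(\Re v)^2-\kappa\bar v},&\Re v>0,\\ -(2\pi)^{-1}\psi(\kappa)e^{\kappa v},&\Re v=0.\end{cases}
\end{equation}
Let $\omega(i\theta,i\theta')=-i(2\pi)^{-3/2}\psi(\theta-\theta')$, and let $\omega(v,v')=0$ unless both points are on the line. Define
\begin{equation}\label{kernel}
\mathcal K(v,v')=\int_\R\sgn(\kappa)e^{-\kappa^2/2}\begin{pmatrix}a_\kappa(v)\\ b_\kappa(v)\end{pmatrix}\begin{pmatrix}a_{-\kappa}(v')&b_{-\kappa}(v')\end{pmatrix}d\kappa-\begin{pmatrix}0&0\\0&\omega(v,v')\end{pmatrix}.
\end{equation}

Our main result is local universality at the unit circle.

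\begin{thm}\label{thmcircle}
Assume \eqref{hypA} and $m=o(N)$. Fix $\alpha\in\R$, with $0<\alpha<\pi$ if $\beta=1$, and write the eigenvalues of $X^{(m)}$ as
\[
z=\exp(i\alpha+\eps v),\qquad \eps=\sqrt{2/\cond}.
\]
Then, for both $\beta=1$ and $\beta=2$, the correlation functions of the points with $\Re v\ge0$ converge weakly to $\Pf[\mathcal K(v_j,v_k)]_{1\le j,k\le n}$.
\end{thm}

The next result concerns the rest of the spectrum. Let $\mu_k$ be the eigenvalue distribution of $\Sigma_k^2$ and $S_{\mu_k}$ its $S$-transform. For $-1\le\tau\le1$ put
\begin{equation}
\lambda_k(\tau)=-\tfrac12\log S_{\mu_k}\big(\tfrac{\tau-1}2\big),\qquad\Lambda=\lambda_1+\dots+\lambda_m .
\end{equation}
Explicitly, with $p=(1+\tau)/2$ and a parameter $w\in[0,\infty]$,
\begin{equation}\label{param}
p=\int\frac{w}{w+b}\,\mu_k(db),\qquad e^{2\lambda_k(\tau)}=\frac{w(1-p)}p .
\end{equation}
The function $\Lambda$ is odd and increasing, and $\Lambda'(0)=N/\cond$.

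\begin{thm}\label{thmbulk}
Let $m$ and $\alpha$ be as in Theorem \ref{thmcircle}. Assume \eqref{hypA} and $t_{k,j}\le C_0$ for a constant $C_0$. Fix $\tau\ne0$ and write the eigenvalues as
\[
z=\exp\big(\Lambda(\tau)+i\alpha+\eps v\big),\qquad\eps=\sqrt{2\Lambda'(\tau)/N}.
\]
With $\mathcal G(v,v')=\pi^{-1}e^{-\frac12(|v|^2+|v'|^2-2v\overline{v'})}$, the correlation functions have the following weak limits.
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
\item \textbf{Bulk limit.} For $0<|\tau|<1$: \ $\det[\mathcal G(v_j,v_k)]$.
\item \textbf{Inner edge.} For $\tau=-1$: \ $\det\big[\frac12\mathcal G(v_j,v_k)\erfc\big(-\frac{v_j+\overline{v_k}}{\sqrt2}\big)\big]$.
\item \textbf{Outer edge.} For $\tau=1$: \ $\det\big[\frac12\mathcal G(v_j,v_k)\erfc\big(\frac{v_j+\overline{v_k}}{\sqrt2}\big)\big]$.
\end{enumerate}
\end{thm}

Finally we allow any number of factors. Let $\mathcal N$ be the number of eigenvalues of $X^{(m)}$ on the unit circle.

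\begin{thm}\label{thmcount}
Assume \eqref{hypA} and let $N\to\infty$.
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
\item \textbf{Metallic regime.} If $\cond\to\infty$, then $\E\,\mathcal N\sim2\sqrt{\cond/\pi}$.
\item \textbf{Critical regime.} If $\cond\to\cond_*\in(0,\infty)$, then all correlation functions of the unscaled eigenvalues converge, against the admissible functions of Section \ref{secseries}. The limits depend only on $\beta$ and $\cond_*$. For $\beta=2$, $\mathcal N/2$ converges in law to a sum of independent Bernoulli variables with means $\erfc\big((n-\frac12)/\sqrt{\cond_*}\big)$, $n\ge1$.
\item \textbf{Localized regime.} If $\cond\to0$, then $\E\,\mathcal N\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
The limit in Theorem \ref{thmcircle} has density $\sqrt{2/\pi^3}$ on the line and $\pi^{-1}\erf(\sqrt2\Re v)$ off it. By Plancherel's formula, the ratio of variance to mean for the number of its points in a long interval of the line tends to $2(\sqrt2-1)=0.828\ldots$. The numerical value for pseudo-Hermitian matrices in \cite[Table I]{XKLOS} is $0.83$.
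\end{rem}

\begin{rem}
Random singular values are handled by conditioning. For chaotic cavities $T_k$ is close to $1/2$, so $\cond\sim N/m$. For $\beta=1$ and $m=o(N)$ we do not determine the scaling limits on the real axis.
\end{rem}

Section \ref{secexact} derives the exact eigenvalue distributions. It shows that a correlation function of fixed order involves only boundedly many Iwasawa coordinates at a time. Section \ref{seciwasawa} proves central limit theorems for these coordinates. The three theorems are then proved for $\beta=2$ in Section \ref{secU} and for $\beta=1$ in Section \ref{secSp}. Two Pfaffian identities are collected in Appendix \ref{app}. Throughout, $c$ and $C$ are positive constants independent of $N$, $m$ and the $t_k$, and asymptotic estimates are meant for large $N$.

\section{Eigenvalue distributions from Iwasawa coordinates}\label{secexact}

In this section $X$ is any \textit{isotropic} random element of $G_N$ of bounded norm. That is, its law is invariant under left and right multiplication by $K_N$. Eigenvalues off the circle will be found by counting invariant subspaces, in the manner of Dedieu and Shub \cite{DS}. The remaining part of the distribution is then forced by the averages of characters.

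Eigenvalue densities are orbital integrals, so they are in principle contained in the inversion formulas of Sally and Warner \cite{SW} and Herb \cite{Her}. The pairings below parallel Herb's two-structures. We do not use that theory.

\subsection{Iwasawa coordinates}

Let $M$ be the upper left $N\times N$ block of $X^*X$, and let $M_{[j]}$ be its upper left $j\times j$ block. The Iwasawa coordinates $x=(x_1,\dots,x_N)$ of $X$ are defined by
\[
\det M_{[j]}=e^{2(x_N+\dots+x_{N-j+1})}.
\]
Put $\rho_n=n$ for $\beta=1$ and $\rho_n=2n-1$ for $\beta=2$. Let $A$ be the law of $x$ multiplied by $e^{-\sum\rho_nx_n}$.

For $\beta=2$ we write the eigenvalues as $e^{\zeta_1},\dots,e^{\zeta_{2N}}$, and set $e_l(\zeta)=e^{l\zeta}$ and $\Delta(\zeta)=\prod_{i<j}2\sinh\frac{\zeta_i-\zeta_j}2$. The irreducible rational characters are $\chi_l=\det[e_{l_i}(\zeta_j)]/\Delta(\zeta)$, where $l_1>\dots>l_{2N}$ lie in $\mathbb Z+\frac12$.

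For $\beta=1$ the eigenvalues come in pairs $z^{\pm1}$, and we record the $N$ numbers $u=z+z^{-1}$. Set $P_l(u)=(z^l-z^{-l})/(z-z^{-1})$ and $\Delta(u)=\prod_{i<j}(u_i-u_j)$. The characters are $\chi_l=\det[P_{l_i}(u_j)]/\Delta(u)$, where $l_1>\dots>l_N\ge1$ are integers.

We use three classical facts \cite[Chapters IV and V]{Hel}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The Iwasawa vector of a product of independent isotropic matrices is distributed as the sum of their independent Iwasawa vectors.
\item\label{F2} (Harish-Chandra) The measure $A$ is invariant under permutations and sign changes of the coordinates. If $X$ has a $C_c^\infty$ density, so does $A$.
\item\label{F3} (Cartan--Helgason) For $\beta=2$, $\E\chi_l=\int\prod_{i\le N}\cosh(2l_ix_i)\,dA$ if $l_i=-l_{2N+1-i}$ for all $i$. For $\beta=1$, $\E\chi_l=\int\prod_i\cosh(l_ix_i)\,dA$ if $l_i\equiv N+1-i\pmod2$ for all $i$. In all other cases $\E\chi_l=0$.
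\end{enumerate}
The conditions in \ref{F3} say that the representation has a $K_N$-fixed vector, and the integral is the mean of its spherical function.

The spectrum of $X$ is almost surely simple. Indeed, for fixed $\Sigma=\diag(e^t,e^{-t})$ the discriminant of $k\Sigma$ is real analytic on the connected group $K_N$. It is nonzero when $k$ consists of generic rotations of the $N$ coordinate planes with indices $(j,N+j)$.

Let $W_0$ be the span of the first $r$ basis vectors. Write $X=kZ$ with $k\in K_N$ and $ZW_0=W_0$, choosing uniformly among such factorizations. Let $a=Z|_{W_0}$, and let $X'\in G_{N-r}$ be the map induced by $Z$ on $W_0^\perp/W_0$, where $\perp$ refers to $J$. Then $k$ is Haar distributed and independent of $Z$. The law of $(a,X')$ is invariant under multiplication on either side by the product of the unitary group of $\F^r$ and $K_{N-r}$. It has a $C_c^\infty$ density if $X$ does. The Iwasawa coordinates of $X'$ are $x_1,\dots,x_{N-r}$, and the triangular factor of $a$ has diagonal $e^{x_N},\dots,e^{x_{N-r+1}}$.

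\begin{lem}\label{descent}
Let $Z_*$ be the derivative at $W_0$ of the action of $Z$ on the manifold of $r$-dimensional subspaces $W\subset W^\perp$. For a bounded function $F_0$ of two spectra,
\[
\E\sum_WF_0\big(X|_W,X|_{W^\perp/W}\big)=\E\big[F_0(a,X')\,|\det(I-Z_*)|\big],
\]
where the sum is over the nondegenerate fixed points of $X$ on this manifold.
\end{lem}
\begin{proof}
For each $W$, the point $XW$ has density $1$ with respect to the $K_N$-invariant probability measure $dW$. By the Kac--Rice formula the left side is $\int\E[F_0|\det(I-X_*)|\mid XW=W]\,dW$. The integrand does not depend on $W$. Given $XW_0=W_0$, the matrix $X$ has the law of $Z$.
\end{proof}

The tangent space at $W$ is an extension of $\operatorname{Hom}(W,W^\perp/W)$ by the Hermitian forms on $W$. This gives the Jacobians used below. When the spectrum is simple, they do not vanish at the subspaces we count.

\subsection{The pseudo-unitary group}

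For real $x$ define an antisymmetric form by
\begin{multline}\label{OmegaU}
\Omega_x(f,g)=\frac1{4\pi}\int_0^{2\pi}\big[f(|x|+i\theta)g(-|x|+i\theta)-g(|x|+i\theta)f(-|x|+i\theta)\big]d\theta\\
+\sum_{j\in\mathbb Z+\frac12}\sgn(j)e^{-2|jx|}\hat f(j)\hat g(-j),
\end{multline}
where $\hat f(j)=\frac1{2\pi}\int_0^{2\pi}f(i\theta)e^{-ij\theta}d\theta$. For $x\ne0$ this is the integral of $f\otimes g$ against a complex measure, also denoted $\Omega_x$, of total variation $O(1+|\log|x||)$. For $l,l'\in\mathbb Z+\frac12$,
\begin{equation}\label{momU}
\Omega_x(e_l,e_{l'})=1_{l+l'=0}\,\sgn(l)\cosh(2lx).
\end{equation}

\begin{thm}\label{exactU}
Let $\beta=2$ and let $X$ have a $C_c^\infty$ density. For every bounded symmetric function $F$ of the eigenvalues,
\begin{equation}\label{jpdfU}
\E F=\frac1{2^NN!}\int A(dx)\int F(\zeta)\Delta(\zeta)\prod_{i=1}^N\Omega_{x_i}(d\zeta_{2i-1},d\zeta_{2i}).
\end{equation}
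\end{thm}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial.

\textbf{Step 1:} some eigenvalue is off the circle. It suffices to take $F=\sum_{\Re\zeta_j>0}F_0(\zeta_j;\zeta')$, where $\zeta'$ is the configuration with $\zeta_j$ and $-\bar\zeta_j$ removed. These eigenvalues have $J$-isotropic eigenvectors, so we apply Lemma \ref{descent} with $r=1$. We have $a=e^\zeta$ with $\zeta=x_N+i\theta$, where $\theta$ is uniform and independent of $(x_N,X')$. The spectrum $\zeta'$ of $X'$ is invariant under $\zeta\mapsto-\bar\zeta$. Hence for $x_N>0$ the Jacobian is
\[
(1-e^{-2x_N})\,|\det(I-e^{-\zeta}X')|^2=e^{-\rho_Nx_N}\,\frac{\Delta(\zeta,-\bar\zeta,\zeta')}{\Delta(\zeta')}.
\]
The induction hypothesis, applied to $X'$ given $a$, yields
\[
\E F=\frac1{2^{N-1}(N-1)!}\int_{x_N>0}A(dx)\int\frac{d\theta}{2\pi}\int F_0(\zeta;\zeta')\Delta(\zeta,-\bar\zeta,\zeta')\prod_{i<N}\Omega_{x_i}.
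\]
On the right of \eqref{jpdfU}, the distinguished pair comes from the first line of \eqref{OmegaU} in one of $N$ positions. The two terms of that line contribute equally, and so do the two signs of $x_N$. The result is the same expression.

\textbf{Step 2:} all eigenvalues are on the circle. By Step 1, the difference of the two sides is a symmetric complex measure on the torus. By \eqref{momU}, \ref{F2} and \ref{F3}, it annihilates every $\chi_l$. The characters span a dense set of symmetric continuous functions on the torus, so the difference is zero.
\end{proof}

\subsection{The symplectic group}

For a function $f$ of $u$ put
\[
f^\flat(z)=(z-z^{-1})f(z+z^{-1}),\qquad f_j=\frac2\pi\int_0^\pi f(2\cos\theta)\sin\theta\sin j\theta\,d\theta\quad(j\ge1).
\]
Define
\begin{align}
q_x(\theta)&=\sum_{j\text{ odd}}e^{-j|x|}\sin j\theta=\Im\frac1{2\sinh(|x|-i\theta)},\\
\nu_x(f)&=\tfrac12\sinh|x|\,\big[f(2\cosh x)+f(-2\cosh x)\big]+\sum_{j\text{ odd}}e^{-j|x|}f_j .
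\end{align}
Then $|q_x(\theta)|\le1/|2\sin\theta|$. Also $\nu_x$ is a positive measure on $\R$, and $\nu_x(P_l)=1_{l\text{ odd}}\cosh lx$.

We next define a form $\Omega_{x,y}=\Omega^h+\Omega^c+\Omega^e$ that depends only on the unordered pair $\{|x|,|y|\}$. For $x\ge y\ge0$, with $s=\frac{x+y}2$ and $d=\frac{x-y}2$, let
\begin{align}
\Omega^h(f,g)&=\frac12\iint_{\R^2\setminus[-2,2]^2}\sgn(u-u')f(u)g(u')\,d(\nu_x\otimes\nu_y+\nu_y\otimes\nu_x),\\
\Omega^c(f,g)&=\frac1{8\pi i}\int_{-\pi}^\pi q_d(\theta)f^\flat(e^{s+i\theta})g^\flat(e^{s-i\theta})\,d\theta+(s\leftrightarrow d),\label{Omegac}\\
\Omega^e(f,g)&=\sum_{j,j'\ge1}R(j,j')f_jg_{j'}.
\end{align}
Here $R$ is antisymmetric and vanishes when $j\equiv j'\pmod2$. For $j$ even and $j'$ odd,
\begin{equation}\label{R}
R(j,j')=\tfrac12\sgn(j-j')e^{-\max(j,j')x}\cosh(\min(j,j')y)+\tfrac12e^{-jy-j'x}.
\end{equation}
In angular variables, the density of $\Omega^e$ is a finite sum of products of two geometric series, with damping exponents among $x,y,2s,2d$. So for $x>y>0$ the form $\Omega_{x,y}$ is a complex measure. Its total variation has at most squared logarithmic singularities in $(x,y)$.

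\begin{lem}\label{momSp}
Let $\iota$ be antisymmetric, with $\iota(l,l')=1_{l\text{ even}}1_{l'\text{ odd}}$ for $l>l'$. Then
\[
\Omega_{x,y}(P_l,P_{l'})=\tfrac12\iota(l,l')\,[\cosh lx\cosh l'y+\cosh ly\cosh l'x].
\]
\end{lem}
\begin{proof}
Each of the three parts changes sign under $u\mapsto-u$, so it vanishes when $l\equiv l'$. Let $l$ be even and $l'$ odd. Summing over the atoms gives
\[
\Omega^h(P_l,P_{l'})=\tfrac12\big[\sinh lx\cosh l'y+e^{-l'x}\sinh ly\big].
\]
If $f^\flat,g^\flat$ are replaced by $z^j,z^{j'}$ with $j-j'$ odd, the first term of \eqref{Omegac} equals $\frac18\sgn(j-j')e^{(j+j')s-|j-j'|d}$. Adding the eight resulting terms, we find
\[
\Omega^c(P_l,P_{l'})=\begin{cases}\frac12\cosh ly\sinh l'x,&l>l',\\-\frac12\sinh lx\cosh l'y,&l<l'.\end{cases}
\]
Finally $\Omega^e(P_l,P_{l'})=R(l,l')$. The three values add up as claimed.
\end{proof}

\begin{thm}\label{exactSp}
Let $\beta=1$, let $X$ have a $C_c^\infty$ density, and put $p=\lfloor N/2\rfloor$. For every bounded symmetric $F$,
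\begin{equation}\label{jpdfSp}
\E F=\frac1{2^pp!}\int A(dx)\int F(u)\Delta(u)\prod_{i=1}^p\Omega_{x_{2i-1},x_{2i}}(du_{2i-1},du_{2i})\,\big[\nu_{x_N}(du_N)\big],
\end{equation}
where the last factor is present only for odd $N$.
\end{thm}
\begin{proof}
Again we use induction on $N$.

\textbf{Step 1:} some $u_j$ is not real. Take $F=\sum F_0(u,\bar u;u')$, summed over the nonreal pairs. Such pairs correspond to invariant planes $W\subset W^\perp$ with eigenvalues $z,\bar z$, where $z=e^{s+i\theta}$, $s>0$ and $0<\theta<\pi$. In Lemma \ref{descent} with $r=2$ we have $s=(x_N+x_{N-1})/2$, and the Jacobian is
\[
e^{-(2N-1)s}\,2\sinh s\,|z-z^{-1}|^2\prod_j|u-u_j'|^2 .
\]
With probability $\frac12$ we have $\det a>0$. Then $e^{-s}a$ is an isotropic element of $G_1$ with Iwasawa coordinate $d=(x_N-x_{N-1})/2$. Apply the induction hypothesis to $X'$ given $a$, and then the case $N=1$ to $e^{-s}a$. Since $(2N-1)s+d=\rho_Nx_N+\rho_{N-1}x_{N-1}$, we obtain the right side of \eqref{jpdfSp} in rank $N-2$, integrated against
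\[
A(dx)\,1_{s>0}\,\frac2\pi\,q_d(\theta)\sin\theta\,\sinh s\,|z-z^{-1}|^2\prod_j|u-u_j'|^2\,d\theta .
\]
Average this over the eight signed permutations of $(x_{N-1},x_N)$. Each of the two choices of $(s,|d|)$ in \eqref{Omegac} receives weight $\frac14$. As $u-\bar u=4i\sinh s\sin\theta$, the result is $\frac12\Omega^c(du,d\bar u)\Delta(u,\bar u,u')/\Delta(u')$. This is what \eqref{jpdfSp} gives after summing over the $p$ positions of the pair.

\textbf{Step 2:} all $u_j$ are real and the largest one, $u$, exceeds $2$. In Lemma \ref{descent} with $r=1$ we have $a=\pm e^{x_N}$ with equal probabilities. For $a=e^{x_N}>1$ the Jacobian is $e^{-Nx_N}2\sinh x_N\prod_j(u-u_j')$. We therefore get the formula in rank $N-1$, multiplied by $\nu_{x_N}(du)\prod_j(u-u'_j)$.

Now consider the right side of \eqref{jpdfSp}. If $u$ belongs to a pair $(u,u')$, then $\sgn(u-u')=1$, and by \ref{F2} we may replace $\Omega_{x,y}$ by $\nu_x(du)\nu_y(du')$. For even $N$, the $2p$ positions of $u$ give the expression just found. For odd $N$, the last position gives it. The other positions then contribute zero, because they leave two factors $\nu$, which are symmetric after integration against $A$, while $\Delta$ is antisymmetric.

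Both sides of \eqref{jpdfSp} are invariant under $u\mapsto-u$. So they also agree on real configurations with a point below $-2$.

\textbf{Step 3:} all $u_j$ lie in $[-2,2]$. By Lemma \ref{momSp} and \ref{F2}, the right side of \eqref{jpdfSp} with $F=\chi_l$ is
\[
\Pf[\iota(l_i,l_j)]\int\prod_i\cosh(l_ix_i)\,dA,
\]
where for odd $N$ an even index $l_0>l_1$ is adjoined in the Pfaffian. By \eqref{rankone}, this Pfaffian is $1$ if $l_N$ is odd and the parities alternate, and is $0$ otherwise. This agrees with \ref{F3}. The difference of the two sides of \eqref{jpdfSp} is thus a symmetric measure on $[-2,2]^N$ that annihilates all symmetric polynomials. Hence it is zero.
\end{proof}

\subsection{Series representations}\label{secseries}

For $\beta=2$, call $h(z)$ \textit{admissible} if it vanishes for $|z|<1$, and its restrictions to $|z|=1$ and to $|z|>1$ each extend to an element of $C_c^\infty(\CC)$. For $\beta=1$, call $h(u)$ admissible if it vanishes for $\Im u<0$, and its restrictions to $(-2,2)$, to $\R\setminus[-2,2]$ and to $\Im u>0$ extend in the same way. Put
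\[
\delta(f,g)=\Omega(hf,g)+\Omega(f,hg)+\Omega(hf,hg),
\]
with the same subscripts on $\delta$ as on $\Omega$. The mixed Pfaffian of $k$ antisymmetric forms is
\[
\Pf(\delta_1,\dots,\delta_k;f_1,\dots,f_{2k})=\frac1{2^kk!}\sum_{\pi\in S_{2k}}\sgn\pi\prod_{i=1}^k\delta_i(f_{\pi(2i-1)},f_{\pi(2i)}).
\]
For $L\subset\{1,\dots,N\}$, let $A_L$ be the projection of $\prod_{n\notin L}\cosh(\rho_nx_n)A(dx)$ to the coordinates in $L$. By \ref{F2} it is invariant under signed permutations. For $\Phi$ even in each variable,
\begin{equation}\label{AL}
\int\Phi\,dA_L=\E\Big[\Phi\big((x_n)_{n\in L}\big)\prod_{n\in L}\sech(\rho_nx_n)\Big].
\end{equation}

\begin{prop}\label{series}
Let $X$ be isotropic with bounded norm, and let $h$ be admissible. For $\beta=2$,
\begin{equation}\label{seriesU}
\E\prod_j(1+h(z_j))=\sum_{k\ge0}\sum_L\int\Pf\big((\delta_{x_{n_i}})_{i\le k};\,e_{l_1},e_{-l_1},\dots,e_{l_k},e_{-l_k}\big)\,dA_L,
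\end{equation}
where $L=\{n_1<\dots<n_k\}$ and $l_i=n_i-\frac12$. For $\beta=1$,
\begin{multline}\label{seriesSp}
\E\prod_j(1+h(u_j))\\=\sum_{k\ge0}\sum_L\int\Pf\big((\delta_{x_{n_i},x_{n_i+1}})_{i\le k};\,P_{n_1+1},P_{n_1},\dots,P_{n_k+1},P_{n_k}\big)\,dA_L+\mathcal R,
\end{multline}
where $L$ is a disjoint union of $k$ pairs $\{n_i,n_i+1\}$. For even $N$, $\mathcal R=0$. For odd $N$, $\mathcal R$ is the analogous sum in which the unpaired index $N$ is added to $L$, the function $P_N$ to the list, and the linear form $f\mapsto\nu_{x_N}(hf)$ to the forms.
\end{prop}
\begin{proof}
Suppose first that $X$ has a $C_c^\infty$ density. Take $F=\prod(1+h)$ in \eqref{jpdfU} or \eqref{jpdfSp}, and write $\Delta$ as a determinant. The result is the mixed Pfaffian of the forms $\Omega+\delta$ on the functions $e_l$, $|l|<N$, or on $P_N,\dots,P_1$. Choose $\delta$ in $k$ of the forms, and use the Laplace expansion to select the functions on which these act.

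The remaining factor is computed from \eqref{momU} or Lemma \ref{momSp}, together with \ref{F2}. For $\beta=2$ it vanishes unless the selected indices come in pairs $\pm l$. For $\beta=1$, by \eqref{rankone}, it vanishes unless the unselected indices alternate in parity and the smallest is odd. This means that the selected indices form adjacent pairs, together with $N$ if $\nu(h\,\cdot)$ was chosen. In the nonzero cases the factor is $\prod_{n\notin L}\cosh(\rho_nx_n)$. No signs appear, because the indices move in pairs.

In general, multiply $X$ by an independent isotropic matrix whose smooth density is supported in a shrinking neighbourhood of $K_N$. The left sides converge, since the spectrum is almost surely simple, and a simple eigenvalue cannot leave the circle (or, for $\beta=1$, the real axis) under a small perturbation. The right sides converge because the entries of $\delta$ are continuous in $x$ and $y$. For $\Omega^c$ this uses the bound on $q_d$ and the vanishing of the antisymmetrized integrand at $\theta=0,\pi$.
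\end{proof}

Replace $h$ by $th$. The coefficient of $t^n$ on the left is $1/n!$ times the $n$-point correlation measure tested against $h^{\otimes n}$. On the right it involves only $k\le n$. By polarization, it is therefore enough to find the limit of each term with fixed $k$.

\section{Asymptotics of Iwasawa coordinates}\label{seciwasawa}

Ratios of Gram determinants are the usual tool for the Lyapunov exponents of isotropic products \cite{New}. We need their joint fluctuations. We use the following concentration inequality \cite{MM}. If $V$ is Haar distributed on $K_N$ and $f$ is $\ell$-Lipschitz for the Hilbert--Schmidt norm, then
\begin{equation}\label{conc}
\E e^{t(f(V)-\E f(V))}\le e^{C\ell^2t^2/N}\qquad(t\in\R).
\end{equation}
We also use the asymptotic freeness of independent unitarily or orthogonally invariant matrices \cite{CS,NS}. In addition we need the rules $S_{Y^{-1}}(z)=1/S_Y(-1-z)$ and $\int b^{-1}d\mu=S_\mu(-1)$, and the fact that free compression to a fraction $p$ of the dimension changes $S(z)$ into $S(pz)$ \cite{HL,HS,NS}. Limits of this kind are identified along subsequences on which the spectral distributions converge. The resulting $o(1)$ terms are therefore uniform over the singular values allowed.

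\subsection{Several lemmas}

\begin{lem}\label{chol}
Let $Y=Y(V)$ be a positive definite $N\times N$ matrix whose law is invariant under conjugation by the unitary group of $\F^N$, and let $N'\le2N/3$. Suppose that on a set $\mathcal E$ of probability at least $1-e^{-cN}$ the map $V\mapsto Y$ is $C$-Lipschitz, $Y\le C$ and $Y_{[N']}\ge c$.

Let $B_j$ be the Schur complement of $Y_{[j-1]}$, of size $N_j=N-j+1$, and let $y_j=(B_j)_{11}=\det Y_{[j]}/\det Y_{[j-1]}$. Let $b_j$ and $\sigma_j^2$ be the expectations, given $\mathcal E$, of the mean and the variance of the eigenvalue distribution of $B_j$. Put $w_j=N\sigma_j^2/(N_jb_j^2)$.

Then there are variables $\eta_j$, $j\le N'$, equal to $\log y_j$ on $\mathcal E$, such that the following hold uniformly.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $\E\eta_j=\log b_j+O(N^{-1})$, and $\E e^{t(\eta_j-\E\eta_j)}\le e^{Ct^2/N}$.
\item $\log b_{j+1}-\log b_j=-w_j/N+O(N^{-3/2})$, and $w_{j+1}-w_j=O(N^{-1})$.
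\item For a fixed number of distinct indices, the joint law of the $\sqrt N(\eta_j-\E\eta_j)$ is within $o(1)$ of that of independent centred Gaussians with variances $2w_j/\beta$, in the Wasserstein distance $\mathcal W_2$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\mathcal E$ the matrix $B_j$ is a Lipschitz function of $V$, with $B_j\le C$ and $y_j\ge c$. Extend $y_j$ from $\mathcal E$ to a Lipschitz function with values in $[c,C]$, and let $\eta_j$ be its logarithm. Extend $\tr B_j/N_j$ and $\tr B_j^2/N_j$ to bounded functions with Lipschitz constants $O(N^{-1/2})$. By \eqref{conc}, the first function fluctuates on the scale $N^{-1/2}$ and the other two on the scale $N^{-1}$.

Given $y_1,\dots,y_{j-1}$ and the spectrum of $B_j$, the variable $y_j$ is the quadratic form of $B_j$ at a uniform unit vector of $\F^{N_j}$. Restricting to the event $B_j\le C$, we get $\E e^{\eta_j}=b_j+O(e^{-cN})$. Taylor's formula now gives (i).

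Write the uniform vector as a normalized Gaussian vector and apply Lindeberg's theorem. With probability $1-o(1)$, the conditional law of $\sqrt{N_j}(y_j-b_j)$ is close to a centred Gaussian of variance $2\sigma_j^2/\beta$. Conditioning successively gives joint weak convergence, and (i) gives uniform integrability. This proves (iii).

Finally, $B_j-(0\oplus B_{j+1})$ has rank one, norm at most $C$ and trace $(B_j^2)_{11}/y_j$. The first two properties give $w_{j+1}-w_j=O(N^{-1})$. The third gives
\[
(N_j-1)b_{j+1}=N_jb_j-(\sigma_j^2+b_j^2)/b_j+O(N^{-1/2}),
\]
which is the rest of (ii).
\end{proof}

Consider one factor $X=U\Sigma V$, and drop the index $k$. Let $\mathbf e_j$ be the standard basis. In the basis $(\mathbf e_j\pm i\mathbf e_{N+j})/\sqrt2$,
\begin{equation}\label{cayley}
V=\begin{pmatrix}V_+&0\\0&V_-\end{pmatrix},\qquad\Sigma=\begin{pmatrix}\cosh t&\sinh t\\\sinh t&\cosh t\end{pmatrix},
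\end{equation}
and the span of $\mathbf e_1,\dots,\mathbf e_N$ consists of the vectors $(\phi,\phi)$. For $\beta=2$, $V_+$ and $V_-$ are independent Haar unitaries. For $\beta=1$, $V_-=\overline{V_+}$. So $Q=V_-V_+^*$ belongs to the circular unitary or the circular orthogonal ensemble. In both cases it is asymptotically a Haar unitary free from $t$.

\begin{lem}\label{onefactor}
Assume \eqref{hypA}, and let $Y$ be $M^{-1}$ with the order of the coordinates reversed, so that $y_j=e^{-2x_j}$. Then Lemma \ref{chol} applies with $N'=\lfloor c_1N\rfloor$ for every sufficiently small $c_1>0$. Moreover $b_1=1+O(N^{-1})$ and $w_1=2(T^{-1}-1)+o(1)$.
\end{lem}
\begin{proof}
Put $\Theta=\tanh t$ and $r=\Theta Q$. By \eqref{cayley},
\[
M=(V_++\Theta V_-)^*(\cosh t)^2(V_++\Theta V_-).
\]
Since $(\cosh t)^{-2}=1-rr^*$, it follows that
\begin{equation}\label{Minv}
M^{-1}=V_+^*\big[(1+r)^{-1}+(1+r^*)^{-1}-1\big]V_+ .
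\end{equation}

We first bound $(1+r)^{-1}$. The set $I=\{j:\cosh^{-2}t_j\ge c_0/2\}$ has at least $c_0N/2$ elements. Let $\Pi$ be the projection onto the span of $\mathbf e_1,\dots,\mathbf e_N$ and the $\mathbf e_{N+j}$, $j\in I$. For a unit vector $\phi$ in the $\F$-span of $\mathbf e_1,\dots,\mathbf e_N$, the vector $V\phi$ is uniform on a sphere or on a product of two spheres. Thickening the spheres by $\varrho$ gives a density at most $C^N\varrho^{-2}$ times the uniform density on the unit ball. Hence
\[
\PP(|\Pi V\phi|\le2\varrho)\le C^N\varrho^{\beta(N+|I|)-2}.
\]
These unit vectors have a $\varrho$-net of size at most $(3/\varrho)^{\beta N}$. So for a small constant $\varrho$, with probability at least $1-e^{-N}$, we have $|\Pi V\phi|\ge\varrho$ for all of them. When $\beta=1$ this extends to complex vectors, because $\Pi V$ is real. In the basis \eqref{cayley} it implies
\[
|(V_++V_-)\phi|+|((V_+-V_-)\phi)_I|\ge\varrho\qquad\text{for all unit }\phi\in\CC^N .
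\]
Suppose that $|(V_++\Theta V_-)\phi|=\gamma\le1$. Then $|\Theta V_-\phi|\ge1-\gamma$, and therefore $|(1-\Theta)V_-\phi|^2\le2\gamma$. As $1-\Theta\ge c$ on $I$, the left side of the last display is $O(\sqrt\gamma)$. Thus $\gamma\ge c$, that is, $\|(1+r)^{-1}\|\le C$. By \eqref{Minv}, $Y$ is bounded and Lipschitz on this event.

At most $N-|I|$ singular values of $X$ exceed a constant. So $M$ has at least $|I|$ bounded eigenvalues, and $\tr Y/N\ge c$. Condition on the spectrum of $Y$. Concentration on the sphere, with a $\frac14$-net in $\F^{N'}$, shows that $\|Y_{[N']}-\tr Y/N\|\le c/2$ outside an exponentially small event, provided $c_1$ is small. This verifies the hypotheses of Lemma \ref{chol}.

By \ref{F2}, for every nonnegative $\varphi$,
\begin{equation}\label{flip}
\E[e^{-2\rho_nx_n}\varphi(x_n)]=\E\varphi(-x_n).
\end{equation}
For $n=1$ and large $C$ this gives $\E[y_1;y_1\le C]=\PP(y_1\ge1/C)=1-O(e^{-cN})$. The claim about $b_1$ follows.

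On our event $(1+r)^{-1}$ is uniformly approximable by polynomials in $r$ and $r^*$, so $\sigma_1^2$ can be computed in the free limit. There the elements $1$, $r^p$, $r^{*p}$ ($p\ge1$) are orthogonal, and $\|r^p\|_2^2=(1-T)^p$. The Neumann series converges in $L^2$, and \eqref{Minv} gives $\sigma_1^2=2\sum_{p\ge1}(1-T)^p+o(1)$.
\end{proof}

\subsection{Central limit theorems}

From now on $x$ and $A_L$ refer to the product $X^{(m)}$. Let $\gamma_\beta$ be the centred Gaussian law of variance $1/(2\beta)$. The squared distance $\mathcal W_2^2$ is subadditive for sums of independent centred vectors. So by \ref{F1}, Lemma \ref{chol}(iii) passes to any number of factors.

\begin{prop}\label{cltcircle}
Assume \eqref{hypA} and let $\eps=\sqrt{2/\cond}$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $\E\sech(\rho_nx_n)\le e^{-c\eps^2n^2}$ for all $n\le N$.
\item Suppose that $\eps$ is bounded. For a fixed number of distinct indices with $\eps n$ bounded, the variables $x_n/\eps-\eps\rho_n/(2\beta)$ converge in law to independent variables with law $\gamma_\beta$.
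\end{enumerate}
\end{prop}
\begin{proof}
(i) By \ref{F2},
\[
\E\sech(\rho_nx_n)=\E e^{-\rho_nx_n}=\int\prod_{j\ne n}\cosh(\rho_jx_j)\,dA .
\]
The middle expression is multiplicative in the factors, and the last one is nonincreasing in $n$. Since $\eps^2\asymp m/N$, it suffices to prove the bound $e^{-cn^2/N}$ for one factor and $n\le N'$. For small $c_1$ we have $w_j\asymp1$ in this range. So $-\frac12\E\eta_n\ge(cn-C)/N$. If $n\ge C_1\sqrt N$ with $C_1$ large, then $x_n\ge cn/N$ outside an event of probability $e^{-cn^2/N}$, and the bound follows. If $n\le C_1\sqrt N$, then $\PP(|x_n|\ge N^{-1/2})\ge c$ by Lemma \ref{chol}(iii). Hence the expectation is at most $1-cn^2/N$.

(ii) Since $m=O(N)$, we may replace $x_n$ by $-\eta_n/2$ in every factor. The sums are then asymptotically independent Gaussians. Their variances are asymptotic to $\sum_k(T_k^{-1}-1)/(\beta N)=\eps^2/(2\beta)$, and their means are $(1+o(1))\eps^2n/2+O(\eps^2)$. This proves the claim when $\eps\to0$. Otherwise pass to a subsequence on which $\eps$ has a positive limit, the indices are fixed and the means converge. Identity \eqref{flip} passes to the limit for $\varphi\in C_c(\R)$. It forces the mean to equal $\rho_n$ times the variance.
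\end{proof}

Combining this with \eqref{AL} gives the form that we shall use.

\begin{cor}\label{corAL}
Let $L'\subset L$, with $|L|$ fixed. The measure $\prod_{n\in L'}\cosh(\rho_nx_n)\,A_L$ has mass at most $\exp(-c\eps^2\sum_{n\in L\setminus L'}n^2)$. If $\eps$ is bounded and $\eps\rho_n/\beta\to\kappa_n$, then its image under $\xi=x/\eps$ converges weakly to
\[
\prod_{n\in L'}\cosh(\beta\kappa_n\xi_n)\prod_{n\in L}e^{-\beta\kappa_n^2/4}\gamma_\beta(d\xi_n).
\]
\end{cor}

\begin{prop}\label{cltbulk}
In the setting of Theorem \ref{thmbulk}, let $\tau>0$. There is an integer $n_0\sim\tau N$, equal to $N$ if $\tau=1$, such that $\kappa_n=\eps(n-n_0)$ and $\xi_n=(x_n-\Lambda(\tau))/\eps$ satisfy the following.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item The variables $\xi_n-\E\xi_n$ are uniformly subgaussian. Moreover $|\E\xi_n|\ge c|\kappa_n|-C$, $|\E\xi_{n+1}-\E\xi_n|\le C$ and $\E x_n\ge-C\eps^2$.
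\item For a fixed number of distinct indices with $\kappa_n$ bounded, the variables $\xi_n-\kappa_n/2$ converge in law to independent variables with law $\gamma_\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider one factor. With $y=w/(w+b)$, differentiation of \eqref{param} gives
\[
\lambda'=\frac{\operatorname{Var}_\mu y}{4p(1-p)\int y(1-y)\,d\mu}.
\]
Numerator and denominator are both $w^2(1+w)^{-4}$ times a positive continuous function of $(\mu,w)$, which ranges over a compact set. So $\lambda'\asymp1$, and the functions $\lambda'$ are equicontinuous. In particular $\eps^2\asymp m/N$.

We next find the limiting spectrum of $M$. It is that of the compression of $\Sigma^2$ to the $+1$ eigenspace of $\widetilde Q=\left(\begin{smallmatrix}0&Q^*\\Q&0\end{smallmatrix}\right)$. If $\int f\,d\mu=0$, both diagonal blocks of $f(\Sigma^2)$ in the basis \eqref{cayley} have trace zero. Expand $\tr\prod_if_i(\Sigma^2)\widetilde Q$ in blocks, for such functions $f_i$. In each resulting word, neighbouring letters $Q$ and $Q^*$ are separated by a traceless block. Hence the normalized trace tends to zero. Thus $\widetilde Q$ is asymptotically free from $\Sigma^2$, and in the limit $S_M(z)=S_\mu(z/2)$.

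Since $c\le M\le C$, Lemma \ref{chol} applies with $N'=\lfloor2N/3\rfloor$ and no exceptional set. It applies both to $Y=M$, where $y_j=e^{2x_{N+1-j}}$, and to the reversed $M^{-1}$, where $y_j=e^{-2x_j}$. As $B_j^{-1}$ is a corner of $Y^{-1}$, the rules for $S$-transforms give $b_j=1/S_Y(-j/N)+o(1)$. So up to $o(1)$, $\log b_j$ equals $2\lambda(1-j/N)$ in the first case and $-2\lambda(j/N)$ in the second.

By Lemma \ref{chol}(ii), the discrete derivatives $-w_j$ are equi-Lipschitz in $j/N$, so they converge too. They are $-2\lambda'+o(1)$, evaluated at the corresponding point. Splitting the range of indices at $N/2$, we obtain, uniformly in $n$ and $n'$,
\[
\E x_n-\E x_{n'}=(1+o(1))\big(\lambda(n/N)-\lambda(n'/N)\big)+O(N^{-1}).
\]
Also $\E x_1=O(N^{-1})$ by \eqref{flip}. And $\E x_N=\lambda(1)+O(N^{-1})$, because $\E e^{2x_N}=\int b\,d\mu=e^{2\lambda(1)}$.

Now sum over the factors. Then $\lambda$ becomes $\Lambda$ and $O(N^{-1})$ becomes $O(\eps^2)$. For $\tau<1$, let $n_0$ be the first index with $\E x_{n_0}\ge\Lambda(\tau)$. Claim (i) follows from these estimates and Lemma \ref{chol}(i). For bounded $\kappa_n$ we have $n-n_0=o(N)$. So $\E\xi_n=\kappa_n/2+o(1)$, and the variance of $x_n$ is asymptotic to $\Lambda'(\tau)/(\beta N)=\eps^2/(2\beta)$. With Lemma \ref{chol}(iii) this gives (ii).
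\end{proof}

\section{Products of pseudo-unitary matrices}\label{secU}

\subsection{Proof of Theorem \ref{thmcircle} for $\beta=2$}

Let $h(e^{i\alpha+\eps v})=H(v)$ for a test function $H$. By rotation invariance we may take $0<\alpha<2\pi$. Put $\widehat H(\kappa)=\frac1{2\pi}\int H(i\theta)e^{i\kappa\theta}d\theta$ and $\psi_\xi(\kappa)=\sgn(\kappa)e^{-2|\kappa\xi|}$. Define
\begin{multline*}
D_\xi(\kappa,\kappa')=\frac1{2\pi}\int H(|\xi|+i\theta)e^{i(\kappa+\kappa')\theta}\sinh((\kappa-\kappa')|\xi|)\,d\theta\\
+\widehat H(\kappa+\kappa')\big[\psi_\xi(\kappa)-\psi_\xi(\kappa')\big]+\int\psi_\xi(t)\widehat H(\kappa-t)\widehat H(\kappa'+t)\,dt .
\end{multline*}
Substitution in \eqref{OmegaU} gives
\begin{equation}\label{entryU}
\delta_{\eps\xi}(e_l,e_{l'})=\eps e^{i(l+l')\alpha}\big(D_\xi(\eps l,\eps l')+o(1)\big).
\end{equation}
The only error comes from replacing a Riemann sum of mesh $\eps$ by the last integral. The entries are bounded by $C\eps e^{C\eps(|l|+|l'|)}$, uniformly in $\xi$.

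In \eqref{seriesU} the phases cancel, because the indices add up to zero. By Corollary \ref{corAL}, the term indexed by $L$ is at most $C\eps^k\exp\sum_i(C\eps n_i-c\eps^2n_i^2)$. The same corollary gives its asymptotics when $\eps n_i\to\kappa_i>0$. By dominated convergence, \eqref{seriesU} converges termwise to
\begin{equation}\label{limitseries}
\sum_{k\ge0}\frac1{k!}\int_{\R_+^k}\Pf\big[\overline D(\kappa,\kappa')\big]_{\kappa,\kappa'\in(\kappa_1,-\kappa_1,\dots,\kappa_k,-\kappa_k)}\prod_{i=1}^ke^{-\kappa_i^2/2}d\kappa_i,
\end{equation}
where $\overline D=\int D_\xi\,\gamma_2(d\xi)$.

We have $\int\psi_\xi\,\gamma_2(d\xi)=\psi$. The Fourier transform $\int\psi_\xi(t)e^{-it\theta}dt$ equals $-2i\theta/(4\xi^2+\theta^2)$, and its average against $\gamma_2$ is $-i\sqrt{2\pi}\,\psi(\theta)$. Therefore
\begin{multline}\label{Dbar}
\overline D(\kappa,\kappa')=\int H\,(a_\kappa b_{\kappa'}-b_\kappa a_{\kappa'})\,dv\\+\iint H(v)H(v')\omega(v,v')a_\kappa(v)a_{\kappa'}(v')\,dv\,dv'.
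\end{multline}
Lemma \ref{wick} now identifies the limiting correlation functions as $\Pf[\mathcal K(v_j,v_k)]$.\qed

\subsection{Proof of Theorem \ref{thmbulk} for $\beta=2$}\label{bulkU}

By the symmetry $z\mapsto1/\bar z$ we may assume $\tau>0$. Let $h(e^{\Lambda(\tau)+i\alpha+\eps v})=H(v)$. Then $h$ vanishes on the circle. By \eqref{seriesU} and \eqref{AL}, the $k$-point correlation measure tested against $H^{\otimes k}$ is
\begin{equation}\label{bulksum}
\sum_{|L|=k}\E\int\det\big[e_l(\zeta_j),\,e_l(-\bar\zeta_j)\big]\prod_{j=1}^k\frac{h(e^{\zeta_j})\,d\theta_j}{4\pi\cosh(2l_jx_{n_j})},\qquad\zeta_j=|x_{n_j}|+i\theta_j,
\end{equation}
where the rows are indexed by $l=l_1,-l_1,\dots,l_k,-l_k$.

On the support we have $|x_{n_j}|=\Lambda(\tau)+O(\eps)$ for all $j$. So every term of the determinant is at most $e^{C\sum|\kappa_{n_j}|}\prod_je^{2l_j|x_{n_j}|}$ in modulus. By Proposition \ref{cltbulk}(i), the support has probability at most $Ce^{-c\sum\kappa_{n_j}^2}$. Thus dominated convergence applies.

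For bounded $\kappa_{n_j}$, any term that assigns a negative $l$ to one of the $\zeta_j$ is smaller by a factor $e^{-cN}$. The other terms add up to $|\det[e^{l_i\zeta_j}]|^2$. Write $v_j=\xi_j+i\theta_j$ in the local coordinate. By Proposition \ref{cltbulk}(ii), \eqref{bulksum} converges to
\begin{equation}\label{bulklimit}
\frac1{k!}\int d^k\kappa\int\big|\det[e^{(\kappa_i-\kappa_j)v_j}]\big|^2\prod_{j=1}^k\sqrt{\frac2\pi}\,e^{-2(\xi_j-\kappa_j/2)^2}H(v_j)\frac{dv_j}{2\pi}.
\end{equation}
Here each $\kappa_i$ ranges over $\R$ if $\tau<1$, and over $(-\infty,0)$ if $\tau=1$. By Andr\'eief's identity, the limit is determinantal with kernel
\[
(2\pi^3)^{-1/2}e^{-(\Re v)^2-(\Re v')^2}\int e^{-\kappa^2/2+\kappa(v+\overline{v'})}\,d\kappa .
\]
Up to conjugation by $e^{\frac i2\Im v^2}$, this is $\mathcal G(v,v')$ in the first case and $\frac12\mathcal G(v,v')\erfc\big((v+\overline{v'})/\sqrt2\big)$ in the second.\qed

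\subsection{Proof of Theorem \ref{thmcount} for $\beta=2$}

Let $\eps=\sqrt{2/\cond}$. For a fixed admissible $h$, the entries $\delta_x(e_l,e_{l'})$ are continuous in $x$ and bounded by $Ce^{C(|l|+|l'|)}$. If $\cond\to\cond_*$, Corollary \ref{corAL} and dominated convergence give the termwise limit of \eqref{seriesU}. It is the same series with $N=\infty$ and with Gaussian measures $A_L$ that depend only on $\cond_*$.

Now take $h=t-1$ on the circle and $h=0$ elsewhere. Then $\delta_x(e_l,e_{l'})=(t^2-1)1_{l+l'=0}\sgn(l)e^{-2|lx|}$. So \eqref{seriesU} gives
\[
\E\binom{\mathcal N/2}{k}=\sum_{|L|=k}\int\prod_{n\in L}e^{-\rho_n|x_n|}\,dA_L .
\]
By Corollary \ref{corAL}, the summand is at most $e^{-c\eps^2\sum n^2}$. It converges to $\prod_n\erfc(\kappa_n/\sqrt2)$ when $\eps(n-\frac12)\to\kappa_n$. This gives (3), and the method of moments gives the Bernoulli limit in (2). If $\eps\to0$, then
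\[
\E\,\mathcal N\sim\frac2\eps\int_0^\infty\erfc(\kappa/\sqrt2)\,d\kappa=2\sqrt{\cond/\pi}.
\]
This proves (1).\qed

\section{Products of symplectic matrices}\label{secSp}

We follow Section \ref{secU}, starting from \eqref{seriesSp}. The new feature is that an eigenvalue on the circle is also paired with distant real eigenvalues. The corresponding terms are not small, but they oscillate. For $x\ge y\ge0$ put
\[
\Gamma(l)=\tfrac12\,1_{l\text{ even}}\,(\cosh lx+\cosh ly),\qquad\varpi(j)=e^{-jx}\cosh jy=\tfrac12(e^{-2js}+e^{-2jd}).
\]

\subsection{Several lemmas}

\begin{lem}\label{dom}
Let $\eps=\sqrt{2/\cond}$. Suppose that, for some numbers $C_1,C_2\ge0$,
\[
|\delta_{x,y}(P_l,P_{l'})|\le C_1e^{C_2(l+l')}(1+\Gamma(l)+\Gamma(l')).
\]
Then the term of \eqref{seriesSp} indexed by $L$ is at most $CC_1^k\exp\sum_{n\in L}(C_2n-c\eps^2n^2)$. Moreover, if $\eps n$ is bounded on $L$, the region $\max_n|x_n|>B\eps$ contributes at most a multiple of this bound that tends to zero as $B\to\infty$.
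\end{lem}
\begin{proof}
Expand the Pfaffian and then the product of the bounds. Each term contains at most one hyperbolic cosine from each form. These carry distinct even indices $l\in L$ and distinct variables. By the symmetry of $A_L$, we may rename the variables so that the product is $\prod_{l\in L'}\cosh(lx_l)$. Every pair $\{n_i,n_i+1\}$ contains an odd index, which is not in $L'$. Both claims now follow from Corollary \ref{corAL}, the second by tightness.
\end{proof}

\begin{lem}\label{entrySp}
Let $0<\alpha<\pi$ and $\eps\to0$. Let $h(z+z^{-1})=H(v)$ for $z=e^{i\alpha+\eps v}$ with $\Re v\ge0$, and let $h=0$ elsewhere. Then the hypothesis of Lemma \ref{dom} holds with $C_1,C_2=O(\eps)$. Uniformly for bounded $\eps l$, $\eps l'$ and $x/\eps$,
\begin{multline}\label{entrySpeq}
\frac1\eps\,\delta_{x,y}(P_l,P_{l'})=\frac i{4\sin\alpha}\sum_{\sigma,\sigma'=\pm1}\sigma\sigma'e^{i(\sigma l+\sigma'l')\alpha}\,(D_{s/\eps}+D_{d/\eps})(\sigma\eps l,\sigma'\eps l')\\
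+\Gamma(l)\vartheta(l')-\vartheta(l)\Gamma(l')+o(1),
\end{multline}
where $\vartheta(l)=\frac2{\sin\alpha}\Im\big(e^{il\alpha}\widehat H(\eps l)\big)$.
\end{lem}
\begin{proof}
Let $f=hP_l$ and $\varphi(\theta)=h(2\cos\theta)\sin l\theta$. Then $f_j=\frac2\pi\int_0^\pi\varphi\sin j\theta\,d\theta$. Put
\[
f_j'=\frac2\pi\int_0^\pi\varphi\,\frac{\cos j\theta}{2\sin\theta}\,d\theta,\qquad f_j''=\frac2\pi\int_0^\pi\varphi\,\frac{\sin j\theta}{4\sin^2\theta}\,d\theta .
\]
These numbers are $O(\eps)$, and $f_j=f'_{j-1}-f'_{j+1}$ and $f'_j=f''_{j+1}-f''_{j-1}$. Let $c(j)$ be a multiple of $e^{\gamma j}$, with $\gamma$ real, that is bounded by $1$ on a progression $j_0,j_0+2,\dots,j_1\le\infty$. One summation by parts shows that $\sum c(j)f_j=O(\eps)$. If $\gamma=O(\eps)$, a second one gives
\[
\sum c(j)f_j=c(j_0)f'_{j_0-1}-c(j_1)f'_{j_1+1}+O(\eps^2).
\]

Apply this to $\nu_x(f)$, to $\nu_y(f)$, and to $\sum_jR(j,l')f_j$ split at $j=l'$. All are $O(\eps)$. In the bounded range, $\nu_x(f)$ and $\nu_y(f)$ equal $f'_0+O(\eps^2)$, and
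\[
\Omega^e(f,P_{l'})=\varpi(l')f'_{l'}-\tfrac12\,1_{l'\text{ even}}\,(e^{-l'x}+e^{-l'y})f_0'+O(\eps^2).
\]
For odd $l'$, the two terms of \eqref{R} have cancelled at the lower endpoint. Summing over the atoms gives, exactly,
\[
\Omega^h(f,P_{l'})=-\tfrac12\,1_{l'\text{ even}}\,\big[\nu_x(f)\sinh l'y+\nu_y(f)\sinh l'x\big].
\]
Since $f_0'=\eps\vartheta(l)+O(\eps^2)$, we conclude that
\begin{equation}\label{single}
(\Omega^e+\Omega^h)(f,P_{l'})=\frac{\varpi(l')}{\pi\sin\alpha}\int\varphi\cos l'\theta\,d\theta-\eps\vartheta(l)\Gamma(l')+O(\eps^2).
\end{equation}

Next let $g=hP_{l'}$, with corresponding function $\tilde\varphi$. Only $\Omega^e$ contributes to $\Omega(f,g)$. The second term of \eqref{R} gives $O(\eps^2)$. The first gives $\frac12\sum_j\varpi(j)(f^x_jg_j-f_jg^x_j)$, where
\[
f^x_j=\sum_{r\text{ odd}}e^{-rx}f_{j+r}=\frac2\pi\int\varphi\,\Im\frac{e^{ij\theta}}{2\sinh(x-i\theta)}\,d\theta .
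\]
By Bessel's inequality, the sequences $(f_j)$ and $(f_j^x)$ have $\ell^2$ norm $O(\sqrt\eps)$, and $(f^x_j-f'_j)$ has norm $O(x\sqrt\eps)$. So $\Omega(f,g)=O(\eps)$ for all $x,y$. In the bounded range,
\begin{equation}\label{double}
\Omega(f,g)=\frac1{\pi^2\sin\alpha}\sum_{j\ge1}\varpi(j)\iint\varphi(\theta)\tilde\varphi(\theta')\sin j(\theta'-\theta)\,d\theta\,d\theta'+O(\eps^2).
\end{equation}
Finally, the contribution of $\Omega^c$ is $O(\eps e^{C\eps(l+l')})$. This completes the proof of the bound.

Let $\widetilde\Omega$ be $\frac i{4\sin\alpha}(\Omega_s+\Omega_d)$, with $\Omega_s$ as in \eqref{OmegaU} but with $j$ running over the integers. Let $\tilde\delta$ be the associated form, and evaluate it on $P_l^\flat=e_l-e_{-l}$ and $P_{l'}^\flat$. Its terms on the circle are exactly the first term of \eqref{single}, the antisymmetric counterpart of that term, and the main term of \eqref{double}. Its term off the circle equals the contribution of $\Omega^c$ up to $O(\eps^2)$. Indeed, $P_l^\flat(e^{s-i\theta})=-P_l^\flat(e^{-s+i\theta})$, and on the support $q_s$ and $q_d$ equal $1/(2\sin\alpha)+O(\eps)$. Formula \eqref{entryU} holds equally for integer indices, and \eqref{entrySpeq} follows.
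\end{proof}

\subsection{Scaling limits}

\begin{proof}[Proof of Theorem \ref{thmcircle} for $\beta=1$]
The terms of $\mathcal R$ contain the odd index $N$, and $\nu_x(hP_l)=O(\eps)$. By the proof of Lemma \ref{dom} they carry a factor $e^{C\eps N-c\eps^2N^2}$, which tends to zero. In the other terms, Lemma \ref{dom} lets us restrict to bounded $\eps n_i$ and insert \eqref{entrySpeq}.

By Corollary \ref{corAL}, the term indexed by $L$ is then $\eps^k$ times a finite sum of expressions $e^{i\sum\phi_in_i}\Phi(\eps n_1,\dots,\eps n_k)$, up to $o(\eps^k)$. Here each $\Phi$ is continuous on $(0,\infty)^k$. After summation over $L$, only expressions with all $\phi_i\equiv0\pmod{2\pi}$ survive.

An index has frequency $0$ or $\pi$ where it occurs in $\Gamma$, and frequency $\pm\alpha$ everywhere else. At most one index of a pair $\{n_i,n_i+1\}$ can occur in $\Gamma$, since only one is even. If one does, the pair has frequency $\pm\alpha$ or $\pi\pm\alpha$, which is not zero. So all terms containing $\Gamma$ disappear.

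What remains is the mixed Pfaffian of the forms $\frac i{4\sin\alpha}(D_{s/\eps}+D_{d/\eps})$, with $P_l$ replaced by $e^{il\alpha}[\kappa]-e^{-il\alpha}[-\kappa]$. Here $[\kappa]$ is the formal vector with index $\kappa=\lim\eps l$. The mixed Pfaffian is alternating in these vectors, and for each pair
\[
P_{n+1}\wedge P_n\ \longmapsto\ -2i\sin\alpha\,[\kappa]\wedge[-\kappa].
\]
Absorbing this constant turns each form into $\frac12(D_{s/\eps}+D_{d/\eps})$. If $\xi,\xi'$ are independent with law $\gamma_1$, then $(\xi\pm\xi')/2$ have law $\gamma_2$. So each form averages to $\overline D$. The weight of a pair is $(e^{-\kappa^2/4})^2$. We arrive again at \eqref{limitseries}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbulk} for $\beta=1$]
Again let $\tau>0$, and put $z_0=e^{\Lambda(\tau)+i\alpha}$. Now $h$ vanishes for real $u$. So $\mathcal R=0$ and only $\Omega^c$ contributes. Let $s_j\ge d_j$ be the half-sum and half-difference of $|x_{n_j}|$ and $|x_{n_j+1}|$. The tested $k$-point measure is
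\[
\sum_L\ \sum\ \E\int\det\big[P_l^\flat(z_j),\,P_l^\flat(\bar z_j)\big]\prod_{j=1}^k\frac{h(z_j+z_j^{-1})\,q_{r_j'}(\theta_j)\,d\theta_j}{8\pi i\cosh(n_jx_{n_j})\cosh((n_j+1)x_{n_j+1})}.
\]
The inner sum is over the orderings $(r_j,r_j')$ of $(s_j,d_j)$. We have put $z_j=e^{r_j+i\theta_j}$, and the rows are $l=n_1+1,n_1,\dots,n_k+1,n_k$.

On the support $r_j=\Lambda(\tau)+O(\eps)$. So the determinant is at most $Ce^{C\sum|\kappa_{n_j}|}\prod_je^{(2n_j+1)s_j}$. The two hyperbolic cosines have product at least $\frac14e^{(2n_j+1)s_j-d_j}$. By Proposition \ref{cltbulk}(i), $d_j/\eps$ is uniformly subgaussian, and the event $s_j=\Lambda(\tau)+O(\eps)$ has probability at most $Ce^{-c\kappa_{n_j}^2}$. Since $\Lambda(\tau)/\eps\asymp\eps N\ge|\kappa_{n_j}|$, the event $d_j=\Lambda(\tau)+O(\eps)$ has probability at most $Ce^{-c\eps^2N^2}$. By the Cauchy--Schwarz inequality, dominated convergence applies, and only the ordering with all $r_j=s_j$ survives.

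For bounded $\kappa_{n_j}$ we may replace $P_l^\flat(z)$ by $z^l$. Change each pair of rows $(z^{n+1},z^n)$ into $(z^n(z-\bar z_0),z^n(z-z_0))$. This multiplies the determinant by $(\bar z_0-z_0)^k$, and makes the matrix asymptotically block diagonal. Hence, up to an error negligible compared with the bound above, the original determinant is
\[
(z_0-\bar z_0)^k\,\big|\det[z_j^{n_i}]\big|^2 .
\]
In probability, $q_{d_j}(\theta_j)\to1/(2\sin\alpha)$, and the product of the two hyperbolic cosines is asymptotic to $\frac14e^{2n_js_j}|z_0|$. The constant per point is therefore
\[
\frac{2i|z_0|\sin\alpha}{2\sin\alpha\cdot8\pi i\cdot|z_0|/4}=\frac1{2\pi}.
\]
By Proposition \ref{cltbulk}(ii), the variables $(s_j-\Lambda(\tau))/\eps-\kappa_{n_j}/2$ are asymptotically independent with law $\gamma_2$. The limit is thus \eqref{bulklimit}, which was evaluated in Section \ref{bulkU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount} for $\beta=1$]
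Fix an admissible $h$. The hypothesis of Lemma \ref{dom} holds with constants $C_1,C_2$. For $\Omega^e$ this follows from $|R|\le1$ and $\sum_j|(hP_l)_j|\le C$. For $\Omega^c$ it follows from the bound on $q$ and the compact support of $h$. In $\Omega^h(hP_l,P_{l'})$, unbounded contributions can come only from two opposite atoms beyond the support of $h$, and these cancel when $l'$ is odd. So Corollary \ref{corAL} and dominated convergence prove (2), and $\mathcal R$ tends to zero as before.

Now take $h$ equal to $t$ times the indicator of $(-2,2)$, and compare the coefficients of $t$ in \eqref{seriesSp}. Let $l$ be the even and $l'$ the odd member of $\{n,n+1\}$. Let $x\ge y$ be the moduli of the two variables. Up to $O(e^{-c\eps^2N^2})$,
\begin{multline*}
\tfrac12\E\,\mathcal N=\sum_{n<N}\int\Big\{e^{-(n+1)x}\cosh ny\\-(-1)^n\big[e^{-ly-l'x}+\tfrac12e^{-l'y}\sinh lx+\tfrac12e^{-l'x}\sinh ly\big]\Big\}\,dA_{\{n,n+1\}}.
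\end{multline*}
The $n$-th term is $O(e^{-c\eps^2n^2})$, which proves (3). If $\eps\to0$, the alternating part sums to $o(1/\eps)$. For $\eps n\to\kappa$, the integral of the first part tends to $e^{-\kappa^2/2}\psi(\kappa)=\erfc(\kappa/\sqrt2)$. This gives (1), as for $\beta=2$.
\end{proof}

\appendix
\section{Two Pfaffian identities}\label{app}

If an antisymmetric matrix of size $2p$ has entries $\mathsf a_i\mathsf b_j$ for $i<j$, then its Pfaffian is
\begin{equation}\label{rankone}
\mathsf a_1\mathsf b_2\,\mathsf a_3\mathsf b_4\cdots\mathsf a_{2p-1}\mathsf b_{2p}.
\end{equation}
To see this, expand along the first row and use induction. The terms from columns $2i-1$ and $2i$ cancel for every $i\ge2$.

The second identity is the usual passage from skew moments to a matrix kernel; compare \cite{Rai}.

\begin{lem}\label{wick}
With $\overline D$ as in \eqref{Dbar}, the part of \eqref{limitseries} of degree $n$ in $H$ equals
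\[
\frac1{n!}\int\Pf[\mathcal K(v_j,v_k)]_{1\le j,k\le n}\prod_jH(v_j)\,dv_j .
\]
\end{lem}
\begin{proof}
By approximation, we may replace $e^{-\kappa^2/2}d\kappa$ on both sides by finitely many masses $c_\kappa$ at points $\pm\kappa$, $\kappa>0$. Introduce anticommuting Gaussian variables $\mathsf x_{\pm\kappa}$ whose only nonzero covariances are $\langle\mathsf x_\kappa\mathsf x_{-\kappa}\rangle=-\langle\mathsf x_{-\kappa}\mathsf x_\kappa\rangle=c_\kappa$. Put $a(v)=\sum a_\kappa(v)\mathsf x_\kappa$ and $b(v)=\sum b_\kappa(v)\mathsf x_\kappa$, summed over indices of both signs. By Wick's formula, \eqref{limitseries} equals
\[
\Big\langle\exp\tfrac12\sum\overline D(\kappa,\kappa')\mathsf x_\kappa\mathsf x_{\kappa'}\Big\rangle=\Big\langle\exp\Big(\int Hab+\tfrac12\iint H(v)H(v')\omega(v,v')a(v)a(v')\Big)\Big\rangle .
\]
Let $b'$ be an independent anticommuting Gaussian field with covariance $-\omega$. Averaging $\exp\int Hab'$ over $b'$ produces the exponential of the double integral. So the expression equals $\langle\exp\int Ha(b+b')\rangle$. The covariance of $(a,b+b')$ is $\mathcal K$, and one more application of Wick's formula gives the result.
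\end{proof}

\end{document}
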